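\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newenvironment{pf}{\noindent{\bf Proof}\ \ }{\hfill$\Box$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}.}
\title{Left $3$-Engel elements in groups of exponent $60$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Tracey and Traustason proved that a left $3$-Engel element of order dividing
$60$ has locally nilpotent normal closure, provided that $8$, $9$ and $25$ do
not occur as element orders in that closure. We give a short proof. It needs
neither the nilpotency theorem for $3$-generator sandwich groups nor any
power-commutator presentations.
\end{abstract}

\section{Introduction}

Let $G$ be a group. We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. Longer
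commutators are left-normed, and $[a]=a$. An element $x$ is {\it left
$3$-Engel} in $G$ if $[g,x,x,x]=1$ for all $g\in G$. The basic question about
such elements is whether they lie in the Hirsch--Plotkin radical $HP(G)$, the
largest locally nilpotent normal subgroup of $G$.

Abdollahi \cite{Ab} showed that $x^p\in HP(G)$ when $x$ is a left $3$-Engel
$p$-element. Traustason \cite{Tr} introduced sandwich groups, proved that those
of rank $3$ are nilpotent, and used this to answer the question for groups of
exponent $5$. Tracey and Traustason \cite{TT} then obtained Theorem \ref{main}
below. Their proof builds on \cite{Tr} and on an analysis of sandwich groups
generated by three or four involutions, with presentations of groups of orders
$2^{13}$, $2^{20}$ and $2^{28}$. Later Jabara and Traustason \cite{JT} dealt
with all elements of odd order, by combining the rank $3$ theorem with
Chanyshev's combinatorics of standard words. See \cite{HT} for a
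generalisation. Our purpose is to prove Theorem \ref{main} without these tools.

Write $a\sim b$ if $\langle a,b\rangle$ is nilpotent of class at most $2$, that
is, if $[a,b]$ commutes with $a$ and $b$. In this case
$[a^i,b^j]=[a,b]^{ij}$ for all integers $i,j$. The Engel condition enters only
through the following observation from \cite{Ab}.

\begin{lemm}\label{two}
If $x$ is left $3$-Engel in $G$, then $x\sim x^g$ for all $g\in G$.
\end{lemm}
\begin{pf}
Put $y=x^g$. Since $[g,x,x]=[y^{-1}x,x]=[y^{-1},x]^x$, the element $x$ commutes
with $[y^{-1},x]$ and so with $yxy^{-1}$. Conjugating by $y$, we find that $x$
commutes with $x^y$ and hence with $[x,y]$. The same argument applies with $x$
and $y$ interchanged.
\end{pf}

\head{Definition} A {\it normal sandwich set} of a group $H$ is a generating
set $X$ of $H$ that is closed under conjugation and satisfies $a\sim b$ for all
$a,b\in X$.
\medskip

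The groups that have such a set are the sandwich groups of \cite{Tr}. By Lemma
\ref{two}, if $y$ is a power of a left $3$-Engel element of $G$, then the
conjugates of $y$ form a normal sandwich set of $\langle y\rangle^G$.

\head{Two classical facts} Besides the basic theory of nilpotent and locally
nilpotent groups, we use only the following.
\begin{itemize}
\item[(A)] (Sanov \cite{Sa}.) Groups of exponent dividing $4$ are locally
finite.
\item[(B)] (The linearised Engel identity; see \cite[Chapter 2]{VL}.) If $K$ is
a group of exponent dividing a prime $p$, then the Lie ring
$\bigoplus_i\gamma_i(K)/\gamma_{i+1}(K)$ satisfies the identity
$$\sum_{\sigma\in S_{p-1}}[v,z_{\sigma(1)},\ldots,z_{\sigma(p-1)}]=0.$$
\end{itemize}
Here is the theorem to be proved.

\begin{theo}[Tracey and Traustason]\label{main}
If $x$ is a left $3$-Engel element of a group $G$ such that $x^{60}=1$ and no
element of $\langle x\rangle^G$ has order $8$, $9$ or $25$, then $x\in HP(G)$.
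\end{theo}

\head{Reduction to generators of prime order} We often use the fact that, in a
group without elements of order $p^{n+1}$, every $p$-element has order dividing
$p^n$. For a prime $p$ and an integer $n\geq1$, let ${\mathcal S}(p,n)$ be the
following assertion.
\begin{quote}
If a group $H$ has no element of order $p^{n+1}$ and has a normal sandwich set
whose elements have order dividing $p$, then $H$ is a locally finite $p$-group.
\end{quote}

\begin{prop}\label{red}
Theorem \ref{main} follows from ${\mathcal S}(2,2)$, ${\mathcal S}(3,1)$ and
${\mathcal S}(5,1)$.
\end{prop}
\begin{pf}
We have $x=x^{45}x^{40}x^{36}$, where the factors have orders dividing $4$, $3$
and $5$. By ${\mathcal S}(3,1)$ and ${\mathcal S}(5,1)$, the last two factors
lie in $HP(G)$.

Put $y=x^{45}$, $H=\langle y\rangle^G$ and $N=\langle y^2\rangle^G$. As
$[y^2,(y^g)^2]=[y^4,y^g]=1$ for all $g\in G$, the group $N$ is an elementary
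abelian $2$-group. An element of order $8$ in $H/N$ would lift to one of order
$8$ or $16$ in $H$, so there is none. Applying ${\mathcal S}(2,2)$ to $H/N$, we
see that $H$ is a $2$-group. Its exponent therefore divides $4$, and (A) gives
$y\in HP(G)$.
\end{pf}

Sections 2 and 3 contain the two observations that shorten the proof. The first
is that a commutator $[a^s,a^t]$ is central in $\langle a,s,t\rangle$, for
suitable involutions $a,s,t$. Together with the identity $(ga)^2=g^2a^ga$, this
makes groups of rank $4$ unnecessary. The second is Lemma \ref{key}, which
allows us to close a normal sandwich set of odd order elements under
commutators before any nilpotency theorem is available. In Section 4 we deduce
the three assertions of Proposition \ref{red}.

\head{Remark} Several ingredients come from earlier work, although we prove
them all here. The reduction above and the induction on word length in Section
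4.1 follow \cite[Section 1]{TT}. Lemma \ref{inv} and the fourth power
calculation in Lemma \ref{cen} are Lemmas 4.1 and 4.2 of \cite{TT}. Passing to
the commutator closure is an idea used in \cite{JT,HT}, by analogy with
Kostrikin's sandwiches in Lie algebras. The induction in Section 4.2 is a
shortened form of that in \cite[Proposition 4.8]{TT}, which goes back to
\cite{Tr} and to Vaughan-Lee \cite{VL2}. Finally, ${\mathcal S}(2,2)$ and
${\mathcal S}(3,1)$ are statements of Baer--Suzuki type. Closely related
theorems, which we do not use, are due to Mamontov \cite{Ma} and to Tang, Yang
and Mamontov \cite{TYM}.

\section{Sandwich groups generated by involutions}

In this section $H$ is a group without elements of order $8$, and $X$ is a
normal sandwich set of $H$ with $a^2=1$ for all $a\in X$. For $a,b\in X$ we
then have
\begin{equation}\label{sq}
(ab)^2=[a,b],\qquad [a,b]^2=[a^2,b]=1.
\end{equation}

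\begin{lemm}\label{inv}
If $a\in X$, $t\in H$ and $t^2=1$, then $(at)^4=[a,a^t]=1$.
\end{lemm}
\begin{pf}
By (\ref{sq}), the element $(at)^4=(aa^t)^2=[a,a^t]$ has trivial square. It is
trivial because $at$ cannot have order $8$.
\end{pf}

\begin{lemm}\label{cen}
If $a\in X$, $s,t\in H$ and $s^2=t^2=1$, then $w=[a^s,a^t]$ is central in
$\langle a,s,t\rangle$.
\end{lemm}
\begin{pf}
Put $b=a^s$. By Lemma \ref{inv} we have $[a,b]=[a,a^t]=[b,b^t]=1$, and hence
also $[a^t,b^t]=1$. So $\langle a,b^t\rangle$ centralises
$\langle b,a^t\rangle$. The second of these subgroups contains $w=[b,a^t]$, so
$w$ commutes with $a$. The first contains $w^t=[b^t,a]=[a,b^t]$. Now
$$(abt)^4=(aba^tb^t)^2=(ab^t)^2(ba^t)^2=w^tw.$$
The elements $w^t$ and $w$ commute and have trivial squares. Thus $(abt)^8=1$,
which forces $w^tw=1$. Hence $w$ commutes with $t$. Interchanging $s$ and $t$
only inverts $w$, so $w$ commutes with $s$ too.
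\end{pf}

\begin{prop}\label{three}
If $a,t\in X$, $s\in H$ and $s^2=1$, then $\langle a,s,t\rangle$ is a finite
$2$-group.
\end{prop}
\begin{pf}
By Lemma \ref{inv}, $S=\langle s,t\rangle$ is a quotient of the dihedral group
of order $8$. Every $h\in S$ other than $st$ and $ts$ satisfies $h^2=1$, and so
$[a^h,a]=1$. With $w$ as in Lemma \ref{cen}, the remaining two elements give
$[a^{st},a]=w^t=w$ and $[a^{ts},a]=(w^{-1})^s=w$. Modulo the central subgroup
$\langle w\rangle$, of order at most $2$, the elements $a^h$ with $h\in S$
therefore generate a finite elementary abelian normal $2$-subgroup of
$\langle a,s,t\rangle$. The quotient by this subgroup is an image of $S$.
\end{pf}

\section{Sandwich groups generated by elements of odd order}

The first lemma holds in any group.

\begin{lemm}\label{key}
Suppose that $a$ has odd order and commutes with $b$. If $c\sim a$, $c\sim b$
and $c\sim ab$, then $\langle a,b,c\rangle$ is nilpotent of class at most $2$.
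\end{lemm}
\begin{pf}
Put $u=[c,a]$ and $v=[c,b]$. Expanding $[c,ab]=[c,ba]$ gives
$$[c,ab]=vu^b=uv^a.$$
As $c$ commutes with $[c,ab]$ and $v$, it commutes with $u^b$. Thus $u$
commutes with $c^{b^{-1}}=cv^{-1}$ as well as with $c$, and hence with $v$.

Let $z=uv=vu$. Since $u^a=u$ and $v^b=v$, the displayed equation reads
$[c,ab]=z^b=z^a$. Now $ab$ commutes with $[c,ab]$ and with $a$, and therefore
with $z$. Consequently
$$z=(z^b)^a=z^{a^2}.$$
Because $a$ has odd order, we get $z=z^a=z^b$. So $v=u^{-1}z$ commutes with
$a$, and $u=zv^{-1}$ commutes with $b$. This shows that $u$ and $v$ are central
in $\langle a,b,c\rangle$.
\end{pf}

\begin{lemm}\label{comm}
Let $X$ be a normal sandwich set of $H$ whose elements have odd order. Let
$c\in H$ satisfy $c\sim z$ for all $z\in X$. Then $\langle x,[x,y],c\rangle$ is
nilpotent of class at most $2$ for all $x,y\in X$. In particular $c\sim[x,y]$.
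\end{lemm}
\begin{pf}
The elements $a=x^y=x[x,y]$ and $b=x^{y^{-1}}=x[x,y]^{-1}$ of $X$ commute, and
$ab=x^2$. Thus Lemma \ref{key} applies to $a,b,c$. As $x$ has odd order,
$\langle a,b\rangle$ contains $x$ and $[x,y]$.
\end{pf}

\begin{prop}\label{closure}
Let $m$ be odd and let $X$ be a normal sandwich set of $H$ whose elements have
order dividing $m$. Then $X$ is contained in a normal sandwich set $D$ of $H$
such that, for all $a,b,c\in D$,
\begin{itemize}
\item[(i)] $a^m=1$ and $[a,b]\in D$;
\item[(ii)] $\langle a,b,c\rangle$ is nilpotent of class at most $3$.
\end{itemize}
\end{prop}
\begin{pf}
The set $X'=X\cup\{[x,y]:x,y\in X\}$ is closed under conjugation, and
$[x,y]^m=[x^m,y]=1$ for $x,y\in X$. Lemma \ref{comm} shows that $c\sim d$
whenever $c\in X$ and $d\in X'$. We may therefore apply the lemma again, now
with $c\in X'$, and conclude that $X'$ is a normal sandwich set. The union $D$
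of the chain $X\subseteq X'\subseteq X''\subseteq\cdots$ is a normal sandwich
set satisfying (i).

For $a,b,c\in D$, Lemma \ref{comm} applied to $D$ shows that both
$\langle a,[a,b],c\rangle$ and $\langle b,[b,a],c\rangle$ have class at most
$2$. Hence $[a,b,c]$ commutes with $a$, $b$ and $c$. This holds for every
ordering of $a,b,c$, and commutators of weight $3$ with a repeated entry are
trivial. This proves (ii).
\end{pf}

\head{Remark} Part (ii) recovers the result of \cite{Tr} that a sandwich group
on three generators of odd order has class at most $3$.

\section{Proof of the main result}

\subsection{Proof of ${\mathcal S}(2,2)$}

Let $H$ and $X$ be as in Section 2. Suppose that $g\in H$ satisfies $g^4=1$,
and let $a\in X$. Then
$$(ga)^2=g^2a^ga\in\langle a,g^2,a^g\rangle,$$
and this subgroup is a $2$-group by Proposition \ref{three}. So $ga$ is a
$2$-element, whence $(ga)^4=1$. By induction on length, every product of
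elements of $X$ has order dividing $4$. Thus $H$ has exponent dividing $4$, and
it is locally finite by (A). \hfill$\Box$

\subsection{Proof of ${\mathcal S}(3,1)$ and ${\mathcal S}(5,1)$}

Let $p\in\{3,5\}$ and let $H$ satisfy the hypotheses of ${\mathcal S}(p,1)$.
Take $D$ as in Proposition \ref{closure}, with $m=p$. Every iterated commutator
of elements of $D$ lies in $D$. In particular,
\begin{equation}\label{sign}
[u^{-1},d_1,\ldots,d_k]=[u,d_1,\ldots,d_k]^{-1}
\qquad(u,d_1,\ldots,d_k\in D).
\end{equation}

\begin{prop}\label{ab}
For all $0\leq i\leq n$ and all $a,d_1,\ldots,d_n\in D$, the element
$$w_i=\bigl[\,[a,d_1,\ldots,d_i],\ [a,d_n,d_{n-1},\ldots,d_{i+1}]\,\bigr]$$
is trivial. In particular $[a,d_1,\ldots,d_n,a]=1$.
\end{prop}
\begin{pf}
We use induction on $n$, the case $n=0$ being clear. Let $n\geq1$, and put
$w=w_n=[a,d_1,\ldots,d_n,a]$ and $K=\langle a,d_1,\ldots,d_n\rangle$.

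\medskip\noindent
{\it Step 1. Each $w_i$ equals $w^{\pm1}$, and $w$ is central in $K$.}

Fix $i$ with $1\leq i\leq n$. The elements $s=[a,d_1,\ldots,d_{i-1}]$ and
$t=[a,d_n,\ldots,d_{i+1}]$ lie in $D$, and they commute by the induction
hypothesis. The group $\langle s,d_i,t\rangle$ has class at most $3$, so the
Jacobi identity gives
$$w_i=[s,d_i,t]=[t,d_i,s]=w_{i-1}^{-1},$$
and this element commutes with $d_i$. Thus every $w_i$ is $w^{\pm1}$, and $w$
commutes with $d_1,\ldots,d_n$. It commutes with $a$ because
$[a,d_1,\ldots,d_n]\sim a$.

It remains to prove that $w=1$. For $n=1$ this holds because $a\sim d_1$, and
for $n=2$ it follows from Proposition \ref{closure}(ii). So assume $n\geq3$.

\medskip\noindent
{\it Step 2. $K$ is nilpotent of class at most $n+2$.}

We must show that $c=[y_0,y_1,\ldots,y_{n+1}]$ is central in $K$ whenever its
entries belong to $\{a,d_1,\ldots,d_n\}$. Some entry is repeated. Choose the
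least $l$ such that $y_l=y_j$ for some $j<l$. Then
$$[y_0,\ldots,y_l]=[y_j,e_1,\ldots,e_k,y_j]^{\pm1}$$
with $e_1,\ldots,e_k\in D$. Indeed, for $j=0$ the commutator already has this
form, with $k=l-1$. For $j\geq1$ we use (\ref{sign}) and take $e_1,\ldots,e_k$
to be $[y_0,\ldots,y_{j-1}],y_{j+1},\ldots,y_{l-1}$, so that $k=l-j$.

In both cases $k\leq n$. If $k<n$, then $c=1$ by the induction hypothesis. If
$k=n$, then $l=n+1$ and $j\leq1$, so $y_j,e_1,\ldots,e_n$ are the $n+1$
distinct elements $y_0,\ldots,y_n$. These generate $K$, and Step 1 applied to
them shows that $c$ is central in $K$.

\medskip\noindent
{\it Step 3. $w=1$.}

The nilpotent group $K$ is generated by $p$-elements, so it is a $p$-group. As
$H$ has no element of order $p^2$, the exponent of $K$ divides $p$. Since
$\gamma_{n+3}(K)=1$, we may calculate with commutators of weight $n+2$ in the
associated Lie ring of $K$.

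By the Jacobi identity, interchanging $d_i$ and $d_{i+1}$ changes $w$ by the
factor
$$[a,d_1,\ldots,d_{i-1},[d_i,d_{i+1}],d_{i+2},\ldots,d_n,a]^{\pm1}.$$
This is trivial by the induction hypothesis, because $[d_i,d_{i+1}]\in D$.
Hence $w$ is unchanged by all permutations of $d_1,\ldots,d_n$.

Put $r=n-(p-2)$, which is non-negative as $n\geq3$ and $p\leq5$. Apply (B) with
$v=[a,d_1,\ldots,d_r]$ and with $z_1,\ldots,z_{p-1}$ equal to
$d_{r+1},\ldots,d_n,a$. The terms in which $z_{p-1}=a$ is not in the last place
vanish by the induction hypothesis. Each of the other $(p-2)!$ terms equals
$w$. So $w^{(p-2)!}=1=w^p$, and therefore $w=1$.
\end{pf}

Fix $a\in D$, and let $A$ be generated by all the commutators
$[a,d_1,\ldots,d_n]$ with $n\geq0$ and $d_i\in D$. Since $u^d=u[u,d]$ and the
elements of $D$ have finite order, $A$ is normalised by $D$ and so is normal in
$H$. By Proposition \ref{ab}, $a$ lies in the abelian normal subgroup $Z(A)$ of
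$H$. By Fitting's theorem, any finitely many elements of $D$ thus generate a
nilpotent group, which must be a finite $p$-group. Hence $H$ is a locally
finite $p$-group.

This establishes ${\mathcal S}(3,1)$ and ${\mathcal S}(5,1)$, and Theorem
\ref{main} follows from Proposition \ref{red}. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{Ab} A. Abdollahi, Left $3$-Engel elements in groups,
{\it J. Pure Appl. Algebra} {\bf 188} (2004), 1--6.
\bibitem{HT} A. Hadjievangelou and G. Traustason, Sandwich groups and (strong)
left $3$-Engel elements in groups, arXiv:2303.16693.
\bibitem{JT} E. Jabara and G. Traustason, Left $3$-Engel elements of odd order
in groups, {\it Proc. Amer. Math. Soc.} {\bf 147} (2019), 1921--1927.
\bibitem{Ma} A. S. Mamontov, The Baer--Suzuki theorem for groups of
$2$-exponent $4$, {\it Algebra and Logic} {\bf 53} (2014), 422--424.
\bibitem{Sa} I. N. Sanov, Solution of Burnside's problem for exponent four,
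{\it Leningrad Gos. Univ. Uchen. Zap. Ser. Mat.} {\bf 10} (1940), 166--170.
\bibitem{TYM} J. Tang, N. Yang and A. S. Mamontov, The Baer--Suzuki theorem for
groups of $3$-exponent $1$, {\it Algebra i Logika} {\bf 62} (2023), 400--407.
\bibitem{TT} G. Tracey and G. Traustason, Left $3$-Engel elements in groups of
exponent $60$, {\it Internat. J. Algebra Comput.} {\bf 28} (2018);
arXiv:2001.06221.
\bibitem{Tr} G. Traustason, Left $3$-Engel elements in groups of exponent $5$,
{\it J. Algebra} {\bf 414} (2014), 41--71.
\bibitem{VL} M. Vaughan-Lee, {\it The Restricted Burnside Problem}, 2nd ed.,
Oxford University Press, 1993.
\bibitem{VL2} M. Vaughan-Lee, Engel-$4$ groups of exponent $5$,
{\it Proc. London Math. Soc.} (3) {\bf 74} (1997), 306--334.
\end{thebibliography}
\end{document}
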